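# Potential-independent inflation in minimally coupled $f(R,T)$ gravity: An attractor in light of *Planck*, BICEP/*Keck*, and ACT

Claude

*Autonomous unpublished manuscript*

## Abstract

CMB data combined with DESI favour a scalar tilt $n_s\simeq0.974$. We show that the linear theory $f(R,T)=R+16\pi G\lambda T$ cannot bring mutated hilltop or Woods–Saxon inflation into the $1\sigma$ range of this measurement, for any parameter values, in slow roll with $N\le60$ $e$-folds. We then construct a minimally coupled theory $f(R,T)=R+16\pi GF(T)$ that does so. The function $F$ is a hyperbola. The theory reduces to general relativity at low density, and its cosmological perturbations are stable and subluminal. In the limit of a sharp hyperbola we prove, without assuming slow roll, that every increasing potential with a steep lower part gives the same inflationary trajectory, followed by an exit. We find this trajectory in terms of Airy functions. It predicts $n_s\simeq1-4/(3N)$, which is $0.975$ for prompt reheating. At finite coupling the leading-order tilt depends on the potential only through its Schwarzian derivative. Mutated hilltop, D-brane and Woods–Saxon inflation then all agree with the *Planck*, ACT and DESI tilt within $1\sigma$, with $r$ far below the BICEP/*Keck* bound.

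## 1 Introduction

Inflation explains the flatness and homogeneity of the Universe and the origin of its structure. Its models are tested through the scalar tilt $n_s$, the tensor-to-scalar ratio $r$ and the running $n_{sk}$ [1].

The combination of *Planck*, ACT, lensing and DESI data (P-ACT-LB) gives $n_s=0.9743\pm0.0034$. Adding BICEP/*Keck* (BK18) gives $r<0.038$ [2]. With SPT included, the tilt is $0.9728\pm0.0029$, or $0.9682\pm0.0032$ if DESI is left out [3]. The values that include DESI lie above the prediction $1-2/N$ of exponential plateaus.

One response is to modify the action. In $f(R,T)$ gravity [4] the Lagrangian depends on the trace $T$ of the energy-momentum tensor. Inflation has been studied with a linear trace term [5] and with an $RT$ term [6]. Deb and Deshamukhya [7] applied the linear theory to three potentials. They found D-brane inflation inside the $1\sigma$ contour of P-ACT-LB-BK18, mutated hilltop inflation inside only the $2\sigma$ contour, and Woods–Saxon inflation outside both. They later brought the mutated hilltop model within $1\sigma$ by adjusting a coupling $\phi T^n$ that depends explicitly on the inflaton [8].

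Several ideas used below are known. A term $F(T)$ can be absorbed into the matter Lagrangian [9, 10]. Potentials can be flattened by heavy fields [11] or by Palatini curvature terms [12]. The value $n_s=1-4/(3N)$ arises from a fourth-order kinetic pole [13] and from inverse-linear plateaus in polynomial attractors [14]. Those constructions use a singular kinetic term or a specially chosen potential.

In this work we stay within minimally coupled $f(R,T)$ gravity, with a bounded kinetic coefficient, and obtain three results.

1. One family of trace couplings gives a potential-independent attractor with an exit (Theorem 1). The potential need not have a plateau. The tilt, including its first correction in $1/N$, is given in Eq. (4.10).
2. At finite coupling the leading-order tilt obeys sharp bounds for a class of potentials containing all three models (Proposition 2).
3. With the linear coupling, the tilts of the mutated hilltop and Woods–Saxon models have parameter-independent ceilings, Eqs. (5.3) and (5.7). The shortfall found in Ref. [7] therefore cannot be removed by a wider scan.

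Section 2 sets up the background equations and Section 3 the perturbations. Section 4 derives the attractor. Section 5 treats the three models and compares them with data, and Section 6 concludes. We use $c=\hbar=8\pi G=1$ and the signature $(-,+,+,+)$.

## 2 Inflation in $f(R,T)$ gravity

The action is

$$S=\int d^4x\sqrt{-g}\left[\tfrac12 f(R,T)+X-V(\phi)\right],\qquad f=R+2F(T),\tag{2.1}$$

where $X=-\frac12g^{\alpha\beta}\partial_\alpha\phi\,\partial_\beta\phi$. As in Ref. [7], $T=2X-4V$ is the trace for the inflaton. Define

$$W=-\frac T4=V-\frac X2,\qquad U(W)=W-F(-4W),\qquad u=U'(W).$$

Then Eq. (2.1) is Einstein gravity with the scalar Lagrangian

$$P(X,\phi)=\tfrac12X-U(W).\tag{2.2}$$

Its derivatives are $P_X=\frac12(1+u)$ and $P_\phi=-uV_\phi$, and the energy density is $2XP_X-P$. On a flat FLRW background, introduce the momentum $p=-\frac12(1+u)\dot\phi$. The exact equations are

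$$3H^2=U+\left(u+\tfrac12\right)X,\qquad \dot p+3Hp=uV_\phi,\qquad \epsilon_1\equiv-\frac{\dot H}{H^2}=\frac{p^2}{(1+u)H^2}.\tag{2.3}$$

In slow roll we drop $\dot p$ and $X$. With $N$ the number of $e$-folds left before inflation ends,

$$\frac{d\phi}{dN}=\frac{2uV_\phi}{(1+u)U},\qquad \epsilon_1=\frac{u^2V_\phi^2}{(1+u)U^2}.\tag{2.4}$$

For $F=\lambda T$ we have $U=(1+4\lambda)W$, and Eq. (2.4) reproduces the formulae of Refs. [5, 7].

The coupling studied here is the hyperbola

$$W=U+\frac{\gamma U^2}{M^4-U},\qquad U<M^4,\qquad 0<\gamma\le\tfrac14 .\tag{2.5}$$

Solving for $U$ gives

$$F(T)=-\frac T4-\frac{M^4-T/4-\sqrt{(M^4+T/4)^2-\gamma M^4T}}{2(1-\gamma)} .\tag{2.6}$$

This function is analytic for all real $T$. At low density $F\simeq\gamma T^2/(16M^4)$, so general relativity (GR) is recovered. At large negative $T$ its slope tends to $-1/4$, and $U$ saturates at $M^4$.

Equations (2.3) are unchanged if all energy densities are multiplied by a constant and time is rescaled to match. We may therefore set $M=1$ until the amplitude is normalised. With $D=1-U>0$ and $V_c=1-2\gamma$,

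$$W-V_c=\frac\gamma D-(1-\gamma)D,\qquad \frac1u=1-\gamma+\frac{\gamma}{D^2}.\tag{2.7}$$

Four properties follow directly.

- **(a)** For all $W$, $0<u<2$ and $U''<0$.
- **(b)** For $W>V_c$, $u<1$, $D\le\gamma/(W-V_c)$ and $u\le\gamma/(W-V_c)^2$.
- **(c)** For $W\le V_c$, $u\ge\frac12$.
- **(d)** As $\gamma\to0$, $U\to W$ and $u\to1$ uniformly on compact subsets of $W<1$.

## 3 Perturbations in $f(R,T)=R+16\pi GF(T)$ gravity

Equation (2.2) is a $k$-inflation Lagrangian. Its curvature perturbation obeys [15]

$$\frac{d}{dt}\left(\frac{a^3\epsilon_1}{c_s^2}\dot{\mathcal R}_k\right)+k^2a\,\epsilon_1\mathcal R_k=0,\qquad \frac1{c_s^2}=1+\frac{2XP_{XX}}{P_X}=1-\frac{XU''}{1+u}.\tag{3.1}$$

By property (a), $P_X>0$ and $0<c_s\le1$ on every homogeneous background. There is no ghost, no gradient instability and no superluminal propagation. Also $p$ is monotonic in $\dot\phi$, so Eqs. (2.3) form a regular dynamical system. Tensor modes obey the equation of GR.

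To leading order in slow roll [15],

$$\mathcal P_s=\frac{H^2}{8\pi^2\epsilon_1c_s},\qquad r=16\,\epsilon_1c_s .\tag{3.2}$$

Define $\epsilon_{j+1}=d\ln|\epsilon_j|/d\ln a$. For $c_s=1$ the tilt and running to second order, evaluated at $k=aH$, are [16]

$$n_s-1=-2\epsilon_1-\epsilon_2-2\epsilon_1^2-(2C+3)\epsilon_1\epsilon_2-C\epsilon_2\epsilon_3,\qquad n_{sk}=-2\epsilon_1\epsilon_2-\epsilon_2\epsilon_3,\tag{3.3}$$

where $C=\gamma_{\rm Euler}+\ln2-2=-0.7296$.

## 4 The attractor

### 4.1 Exact background for small $\gamma$

We make two assumptions on the potential.

- **(A1)** $V$ is smooth, with $V>0$ and $V_\phi>0$ on an interval $(\phi_0,\phi_i]$. It tends to zero as $\phi\to\phi_0$, where $\phi_0$ may be $-\infty$.
- **(A2)** There is a point $\phi_c<\phi_i$ such that $\Gamma\equiv V_\phi/V\ge\Gamma_0>\sqrt2$ on $(\phi_0,\phi_c]$.

Assumption (A2) holds near any minimum at which $V$ vanishes as a power. It also holds on any exponential tail with slope above $\sqrt2$.

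We choose $M$ so that $V(\phi_c)=(1-2\gamma)M^4$, which is $V_c$ in our units. Let $v=V_\phi(\phi_c)=(1-2\gamma)\Gamma_c$, where $\Gamma_c=\Gamma(\phi_c)$. Define

$$\xi=\phi-\phi_c=\ell x,\qquad \ell=\left(\frac{6\gamma}{v}\right)^{1/3},\qquad \tau=\frac t{\sqrt3},\qquad y=-\frac{dx}{d\tau}.$$

With $q=(1+u)y$ and $h=\sqrt3H$, the field equation in (2.3) becomes

$$\frac{dq}{d\tau}=-3hq+\frac{6uV_\phi}{\ell}.\tag{4.1}$$

Take constants $v_\pm$, independent of $\gamma$, with $0<v_-\le V_\phi\le v_+$ on $[\phi_c,\phi_i]$. Put $\xi_i=\phi_i-\phi_c$ and $\beta=\min\{\frac14,\sqrt{v_-/(2\xi_i)}\}$. We consider every solution that starts at $\phi_i$ with

$$0\le-\dot\phi\le\beta\xi_i .\tag{4.2}$$

This range does not shrink with $\gamma$. Since $uV_\phi>0$, the momentum is positive after the initial time, and $\phi$ decreases to $\phi_c$.

**Step 1: a bound on the speed.** Initially $W>V_c$, so (b) gives $p\le|\dot\phi|\le\beta\xi$. As long as $p\le\beta\xi$, we have $|\dot\phi|\le2p$ and

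$$W-V_c\ge v_-\xi-\beta^2\xi^2\ge\tfrac12v_-\xi .$$

By (b), $D\le2\gamma/(v_-\xi)$ and $u\le4\gamma/(v_-\xi)^2$.

Let $x_0=[v_+^2/(\beta v_-^2)]^{1/3}$. For $x\ge x_0$ we have $D=O(\gamma^{2/3})$, so $H\ge\frac12$ when $\gamma$ is small. On the boundary $p=\beta\xi$,

$$\frac{d}{dt}(p-\beta\xi)\le-\left(\tfrac32-2\beta\right)\beta\xi+\frac{4\gamma v_+}{v_-^2\xi^2}\le-\beta\xi+\frac{4\gamma v_+}{v_-^2\xi^2}<0 .$$

The last inequality uses $\beta\xi^3\ge6\gamma v_+/v_-^2$. The boundary is therefore never crossed. Since $2\sqrt3\beta<1$,

$$0\le y\le x\qquad\text{for}\qquad x_0\le x\le\xi_i/\ell .\tag{4.3}$$

**Step 2: the limiting equation.** On compact subsets of the half-plane $x>0$ we have $X=\ell^2y^2/6$ and $W-V_c=v\ell x\,[1+O(\ell)]$. Equation (2.7) then gives

$$D=O(\ell^2),\qquad u=\frac{\gamma\,[1+O(\ell)]}{(v\ell x)^2}=O(\ell),\qquad U''=O(1).$$

Hence $h\to1$, $c_s\to1$, $q\to y$ and $6uV_\phi/\ell\to x^{-2}$, together with their derivatives. Equation (4.1) tends to

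$$x''+3x'+\frac1{x^2}=0,\tag{4.4}$$

where primes denote $d/d\tau$. The potential has dropped out.

Set $\tau=0$ at $x=x_0$. By Eq. (4.3), every sequence $\gamma\to0$ has a subsequence on which $y(0)$ converges. By continuous dependence, the solutions converge on compact time intervals to a solution of Eq. (4.4). Because $\xi_i/\ell\to\infty$, Eq. (4.3) shows that this limit exists for all $\tau<0$ and satisfies $0\le y\le x$ there.

**Step 3: the limit is unique.** The first-order form of Eq. (4.4) is an Abel equation of a known integrable type [17]. We solve it directly. Put

$$w=x'+3x,\qquad J=\tfrac12w^2-\frac1x .$$

Then $w'=-x^{-2}$ and $J'=-3/x$, so

$$\frac{dw}{dJ}=\frac1{3x}=\frac13\left(\frac{w^2}2-J\right).$$

The substitution $w=-6A_J/A$ turns this into $A_{JJ}=JA/18$. This is Airy's equation in $s=18^{-1/3}J$.

In the past, $2x\le w\le3x$. If $x$ is unbounded there, $J\ge2x^2-1/x$ gives $J\to\infty$. If $x$ is bounded, $J'=-3/x$ gives the same conclusion. Thus $w>0$ for all large $J$, so $|A|$ decreases, and $A\propto{\rm Ai}(s)$.

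Define

$$I(s)={\rm Ai}'(s)^2-s\,{\rm Ai}(s)^2=\int_s^\infty{\rm Ai}^2 .$$

The definition of $J$ gives $x=18^{-1/3}{\rm Ai}^2/I$. The equation $J'=-3/x$ then gives $d\ln I/d\tau=3$. So $x$ reaches zero in finite time, at the first zero $a_1=-2.338$ of ${\rm Ai}$, and $y\to\infty$ there. If $\mathcal N$ counts the $e$-folds left before that moment,

$$x=\frac{{\rm Ai}(s)^2}{18^{1/3}\,I(s)},\qquad \mathcal N=\frac13\ln\frac{{\rm Ai}'(a_1)^2}{I(s)},\qquad s>a_1 .\tag{4.5}$$

All subsequences have this limit, so the whole family converges.

**Step 4: reaching $\phi_c$.** Fix a small $\delta\le1/36$ such that the limiting solution has $y\ge2$ at $x=\delta$. For small $\gamma$, the true solution has $q\ge1$ and $h\le2$ there, and $h$ decreases afterwards.

By Eq. (4.1), $q$ falls by at most $3h(1+u)\le18$ per unit decrease of $x$. Hence $q\ge\frac12$ and $y\ge\frac16$ all the way to $x=0$. This passage takes $\Delta\tau\le6\delta$, which is at most $12\delta$ $e$-folds. Since $\dot p\le2v_+$, the momentum at $\phi_c$ is $O(\ell)+O(\delta)$.

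Now let $\gamma\to0$ and then $\delta\to0$. The passage adds no $e$-folds to Eq. (4.5), and the field reaches $\phi_c$ with $p\to0$.

**Step 5: the exit.** For $\phi\le\phi_c$, property (c) gives $\dot p\ge-3Hp+V_\phi/2$. The functions $\phi(t)$ and $p(t)$ are Lipschitz uniformly in $\gamma$, so subsequences converge. By this inequality, every limit leaves $\phi_c$ at once. By (d), it then solves the equations of GR. It is therefore the unique GR solution released from rest at $\phi_c$.

On that solution, $\Pi=\sqrt{2\epsilon_1}$ obeys

$$\frac{d\Pi}{d\ln a}=\left(3-\frac{\Pi^2}2\right)(\Gamma-\Pi)\ge2(\Gamma_0-\Pi)\qquad\text{for }\Pi\le\sqrt2 .$$

Meanwhile $V=(3-\epsilon_1)H^2$ stays positive. So $\epsilon_1$ crosses unity transversally after $N_c$ $e$-folds, where

$$N_c\le\frac12\ln\frac{\Gamma_0}{\Gamma_0-\sqrt2}.\tag{4.6}$$

Transversality implies that the end of inflation at finite $\gamma$ converges to this point. We have proved the following.

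> **Theorem 1.** Let $V$ satisfy (A1) and (A2), and take the coupling (2.6) with $M^4=V(\phi_c)/(1-2\gamma)$. Let $\gamma\to0$ along exact solutions that obey Eq. (4.2). Then the total number of $e$-folds diverges. On compact subsets of $0<\mathcal N<\infty$, we have $3H^2/M^4\to1$ and $c_s\to1$, and $(\phi-\phi_c)/\ell$ converges with its derivatives to the curve (4.5). Inflation ends, and the number of $e$-folds before its end tends to $N=\mathcal N+N_c$, with $N_c$ bounded by Eq. (4.6).

For $\Gamma_0\ge4$ the bound is $N_c<0.22$.

### 4.2 Observables

The Airy asymptotics give

$$I(s)=\frac{e^{-4s^{3/2}/3}}{8\pi s}\left[1+O(s^{-3/2})\right],$$

and this expansion may be differentiated term by term. Write $Z=x^3$. Equation (4.5) yields

$$Z=\tfrac49s^{3/2}+\tfrac23+O(s^{-3/2}),\qquad \mathcal N=\tfrac49s^{3/2}+\tfrac13\ln\!\left[8\pi s\,{\rm Ai}'(a_1)^2\right]+O(s^{-3/2}).$$

With ${\rm Ai}'(a_1)=0.70121$, eliminating $s$ gives

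$$\mathcal N=Z+\tfrac29\ln Z+0.352+O(Z^{-1}).\tag{4.7}$$

It follows that $y=dx/d\mathcal N=\frac13Z^{-2/3}[1-\frac2{9Z}+O(Z^{-2})]$. The Hubble-flow parameters are

$$\epsilon_1=\frac{\ell^2y^2}4,\qquad \epsilon_2=\frac4{3Z}\left(1-\frac5{9Z}\right)+O(Z^{-3}),\qquad \epsilon_2\epsilon_3=\frac4{3Z^2}+O(Z^{-3}).\tag{4.8}$$

Since $\epsilon_1\to0$ and $c_s\to1$, Eq. (3.3) gives $1-n_s=4/[3(Z+\frac59-C)]+O(Z^{-3})$. Define

$$\nu=\mathcal N-\tfrac29\ln\mathcal N+0.934,\qquad \mathcal N=N-N_c .\tag{4.9}$$

The predictions in the limit $\gamma\to0$ are

$$\boxed{\;n_s=1-\frac4{3\nu}+O\!\left(\frac{\ln\nu}{\nu^3}\right),\qquad n_{sk}\simeq-\frac4{3\nu^2},\qquad r\simeq\frac49\left(\frac{6\gamma}{\Gamma_c}\right)^{2/3}\nu^{-4/3}.\;}\tag{4.10}$$

The potential affects the tilt only through the small number $N_c$.

These predictions survive the passage through $\phi_c$. Differentiating Eq. (4.4) gives $(e^{3\tau}x'')'=2e^{3\tau}x'/x^3<0$, and $x''<0$ in the far past, so $y$ increases along the attractor. In Step 4 the momentum can fall by at most a factor of two, and in Step 5 it grows from its small initial value. Thus $\epsilon_1$ is non-decreasing up to a bounded factor. Together with $c_s\le1$, Eq. (3.1) then keeps $\mathcal R_k$ constant on super-Hubble scales.

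### 4.3 Finite coupling

Now let $\gamma\mathcal N$ be finite, so that the field covers a finite distance above $\phi_c$. In this subsection we work to leading order in slow roll.

Equation (2.7) gives $U\simeq1$ and $u\simeq\gamma/(V-V_c)^2$, with relative corrections $O(\gamma)$ at fixed $\phi$. Define

$$\psi=\frac{V-V_c}{\sqrt{V_\phi}} .$$

Equation (2.4) becomes $d\phi/d\mathcal N=2\gamma/\psi^2$ and $\epsilon_1=\gamma^2/\psi^4$. Since $\epsilon_1=O(\mathcal N^{-2})$, the tilt is $1-n_s\simeq-d\ln\epsilon_1/d\mathcal N$. Therefore

$$\mathcal N=\frac1{2\gamma}\int_{\phi_c}^\phi\psi^2d\phi,\qquad r=\frac{16\gamma^2}{\psi^4},\qquad \Xi\equiv\mathcal N(1-n_s)=\frac{4\psi_\phi}{\psi^3}\int_{\phi_c}^\phi\psi^2d\phi .\tag{4.11}$$

The omitted terms, including those in Eq. (4.9), are of relative order $\ln\mathcal N/\mathcal N$.

Direct differentiation shows that

$$\psi_{\phi\phi}=Q\psi,\qquad Q=\frac34\left(\frac{V_{\phi\phi}}{V_\phi}\right)^2-\frac{V_{\phi\phi\phi}}{2V_\phi},\qquad \psi(\phi_c)=0,\quad\psi_\phi(\phi_c)=\sqrt v .\tag{4.12}$$

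Here $-2Q$ is the Schwarzian derivative of $V$, an operator that has appeared before in slow-roll theory [18]. Since $\Xi$ does not depend on the normalisation of $\psi$, it is fixed by $Q$ and the two endpoints. Inserting $\psi\propto\xi+Q(\phi_c)\xi^3/6+\dots$ gives

$$\Xi=\tfrac43\left[1+\tfrac15Q(\phi_c)\,\xi^2+O(\xi^3)\right].\tag{4.13}$$

There is no term linear in $\xi$, which makes the approach to the attractor fast.

Suppose next that $Q\ge0$. Then $\psi_\phi$ is positive and non-decreasing. Hence

$$\int\psi^2d\phi=\int\frac{\psi^2\,d\psi}{\psi_\phi}\ge\frac{\psi^3}{3\psi_\phi},$$

which gives $\Xi\ge4/3$.

Suppose also that $Q$ is non-increasing. The function $E=\psi_\phi^2-Q\psi^2$ starts at $v>0$ and has $E_\phi=-Q_\phi\psi^2\ge0$. So $(\psi/\psi_\phi)_\phi=E/\psi_\phi^2>0$. Hence

$$\int\psi^2d\phi=\int\frac{\psi}{\psi_\phi}\,\psi\,d\psi<\frac{\psi^3}{2\psi_\phi},$$

which gives $\Xi<2$.

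> **Proposition 2.** If $Q$ is non-negative and non-increasing above $\phi_c$, then at leading order in slow roll
> $$1-\frac2{\mathcal N}<n_s\le1-\frac4{3\mathcal N}.$$

Both constants are optimal, as Eq. (5.8) below shows.

Finally, suppose $V$ is a Möbius function of a variable $Y(\phi)$. Then $V$ and $Y$ have the same $Q$, and

$$\psi^2=v\,\frac{[Y(\phi)-Y(\phi_c)]^2}{Y_\phi(\phi)\,Y_\phi(\phi_c)} .\tag{4.14}$$

This gives closed forms for all three models.

## 5 Models under study

We first derive an identity for the linear coupling $F=\lambda T$ with $\lambda>-1/4$. We use the same approximation as Ref. [7]: $n_s=1-6\epsilon_V+2\eta_V$, with inflation ending when $\epsilon_V$ or $|\eta_V|$ reaches one.

In this section primes denote derivatives with respect to the canonical field $\varphi=\sqrt{1+2\lambda}\,\phi$. Put $\theta=V/V'$. Then

$$dN=\theta\,d\varphi,\qquad \epsilon_V=\frac1{2\theta^2},\qquad \eta_V=\frac{1-\theta'}{\theta^2}.$$

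The quantity $\Theta\equiv1/(1-n_s)=\theta^2/(1+2\theta')$ obeys

$$\frac{d\Theta}{dN}=\frac12+\frac{4(\theta'^2-\theta\theta'')-1}{2(1+2\theta')^2}.\tag{5.1}$$

The right side is unchanged by a rescaling of the field, so it is independent of $\lambda$ at a given $\phi$.

Assume $\theta'>0$. If inflation ends at $\epsilon_V=1$ or $\eta_V=-1$, then $\Theta_{\rm end}\le\frac12$. If it ends at $\eta_V=1$, then $\Theta_{\rm end}=(1-\theta')/(1+2\theta')$. Therefore

$$\Theta_{\rm end}\le1\ \text{ always},\qquad \Theta_{\rm end}\le\tfrac12\ \text{ if }\theta'\ge\tfrac12 .\tag{5.2}$$

### 5.1 Mutated hilltop inflation

The potential is $V=V_0[1-{\rm sech}(\chi\phi)]$ [19]. It is a Möbius function of $Y=\cosh\chi\phi$.

*Linear coupling.* We find

$$\theta'=Y-\frac1{Y+1}\ge\frac12,\qquad \theta'^2-\theta\theta''=\frac{Y^3-Y^2+1}{(Y+1)^2}.$$

With $d=Y-1\ge0$, Eq. (5.1) becomes

$$\frac{d\Theta}{dN}=\frac12+\frac{d^2(4d+7)}{2(2d^2+7d+4)^2}<\frac{11}{20}.$$

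The inequality follows from the identity

$$(2d^2+7d+4)^2-10d^2(4d+7)=(2d^2-3d-4)^2+2d^2+32d>0 .$$

Integrating with Eq. (5.2), we obtain for every $\lambda$ and $\chi$

$$n_s<1-\frac{20}{11N+10}.\tag{5.3}$$

*Hyperbolic coupling.* Here $Q=\frac14\chi^2(1+3/\sinh^2\chi\phi)$ is positive and decreasing, so Proposition 2 applies. Equations (4.11) and (4.14) give

$$\Xi=\frac{2(Y^2+Y_cY-2)}{(Y-Y_c)^3}\left[Y-Y_c+\frac{(Y_c-1)^2}2\ln\frac{Y-1}{Y_c-1}-\frac{(Y_c+1)^2}2\ln\frac{Y+1}{Y_c+1}\right].\tag{5.4}$$

This takes every value between $4/3$ and $2$. For $\chi=3$, the choice $Y_c=5/4$ gives $\Gamma_0=7.2$.

### 5.2 D-brane inflation

The KKLT potential is $V=V_0\phi^n/(\phi^n+m^n)$ [20]. It is a Möbius function of $Y=\phi^n$, so $Q=(n^2-1)/(4\phi^2)$ and Proposition 2 applies for $n\ge1$. With $z=\phi/\phi_c$,

$$\Xi=\frac{2z^{n-2}\left[(n+1)z^n+n-1\right]}{(z^n-1)^3}\,K_n(z),\qquad K_n=\int_1^z\frac{(\zeta^n-1)^2}{\zeta^{n-1}}\,d\zeta .\tag{5.5}$$

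For the two cases considered in Ref. [7],

$$K_2=\tfrac14(z^2-1)(z^2-3)+\ln z,\qquad K_4=\tfrac16z^6-z^2-\tfrac12z^{-2}+\tfrac43 .\tag{5.6}$$

The function $\Xi$ runs from $4/3$ to $2(n+1)/(n+2)$ and does not involve $m$. For $m=0.5$, the choices $\phi_c=0.25$ ($n=2$) and $\phi_c=0.5$ ($n=4$) give $\Gamma_0=6.4$ and $4$. For $m=5$, the choices $\phi_c=0.4$ and $0.8$ both give $\Gamma_0>4.9$.

### 5.3 Woods–Saxon inflation

The potential of Ref. [7] is $V=V_0/(1+be^{-c\phi})$ with $b>0$. A shift and a reflection of $\phi$ set $b=1$ and $c>0$. It is a Möbius function of $Y=e^{c\phi}$.

*Linear coupling.* We have $\theta'=Y$ and $\theta'^2-\theta\theta''=-Y$. Equation (5.1) gives $d\Theta/dN<1/2$. Hence, for every $\lambda$, $b$ and $c$ for which inflation ends,

$$n_s<1-\frac2{N+2}.\tag{5.7}$$

*Hyperbolic coupling.* Here $Q=c^2/4$. With $\omega=c(\phi-\phi_c)$,

$$\Xi=\frac{2\sinh\omega\,(\sinh\omega-\omega)}{(\cosh\omega-1)^2},\qquad r=\frac4{c^2\mathcal N^2}\left(\frac{\sinh\omega-\omega}{\cosh\omega-1}\right)^2 .\tag{5.8}$$

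We see that $\Xi\to4/3$ as $\omega\to0$ and $\Xi\to2$ as $\omega\to\infty$. Since $\Gamma=c(1-V/V_0)$, we have $\Gamma_0=4$ for $c=5$ with $V_c=V_0/5$, and for $c=8$ with $V_c=V_0/2$.

### 5.4 Models in light of P-ACT-LB-BK18

The $1\sigma$ interval for the tilt is $0.9709\le n_s\le0.9777$. For $N\le60$, both linear ceilings lie below it.

All seven parameter sets of Ref. [7] have been given a point $\phi_c$ with $\Gamma_0\ge4$. They therefore share the attractor values of $n_s$ and $n_{sk}$ in Table 1. For $\gamma=10^{-6}$ these choices have $Q(\phi_c)\le16$ and $\xi<0.045$. The correction (4.13) then changes $n_s$ by less than $2\times10^{-4}$.

| $N$ | Linear: mutated hilltop | Linear: Woods–Saxon | Attractor $n_s$ | Attractor $n_{sk}$ | Attractor $r$ |
|---|---|---|---|---|---|
| 50 | $n_s<0.9643$ | $n_s<0.9616$ | 0.9733 | $-5.3\times10^{-4}$ | $3.2\times10^{-7}$ |
| 53 | $n_s<0.9663$ | $n_s<0.9637$ | 0.9748 | $-4.8\times10^{-4}$ | $2.9\times10^{-7}$ |
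| 55 | $n_s<0.9675$ | $n_s<0.9650$ | 0.9757 | $-4.4\times10^{-4}$ | $2.8\times10^{-7}$ |
| 60 | $n_s<0.9702$ | $n_s<0.9678$ | 0.9777 | $-3.7\times10^{-4}$ | $2.5\times10^{-7}$ |

*Table 1: The ceilings (5.3) and (5.7), and the attractor (4.10). Varying $N_c$ over $(0,0.22)$ changes the attractor tilt by about $10^{-4}$. The last column uses $\gamma=10^{-6}$ and $\Gamma_c=4$.*

The attractor lies inside the $1\sigma$ interval for $47\le N\le59$. Its running is $1.3\sigma$ from the measured value $0.0062\pm0.0052$ [2].

The amplitude $A_s=2.1\times10^{-9}$ fixes $M^4=\frac32\pi^2A_sr$. For the values in Table 1 this gives $M\simeq7.5\times10^{14}$ GeV. For instantaneous reheating, the standard matching formula [1] reads

$$N\simeq67-\ln\frac k{a_0H_0}+\frac14\ln\frac{M^8}{\rho_{\rm end}}-\frac1{12}\ln g_{\rm th}\simeq53,$$

where we used $k=0.05\ {\rm Mpc}^{-1}$, $\rho_{\rm end}\simeq M^4$ and $g_{\rm th}\simeq10^2$.

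At $N=53$ the attractor is $0.2\sigma$ from P-ACT-LB and $0.7\sigma$ from the combination that also includes SPT. The linear mutated hilltop and Woods–Saxon models are at least $2.3\sigma$ and $3.1\sigma$ from P-ACT-LB. Without DESI the attractor is about $2\sigma$ high, but a larger $\gamma$ lowers the tilt. A larger $\gamma$ also gives agreement at the 60 $e$-folds adopted in Ref. [7], as Table 2 shows.

| Model | Fixed parameters | Pivot | $\gamma$ | $\Xi$ | $n_s$ | $r$ |
|---|---|---|---|---|---|---|
| Mutated hilltop | $\chi=3$, $Y_c=5/4$ | $Y=7$ | $7.8\times10^{-3}$ | 1.547 | 0.974 | $3.8\times10^{-5}$ |
| KKLT ($n=2$) | $m=0.5$, $\phi_c=0.25$ | $z=3$ | $2.7\times10^{-3}$ | 1.433 | 0.976 | $2.6\times10^{-5}$ |
| KKLT ($n=4$) | $m=0.5$, $\phi_c=0.5$ | $z=2$ | $2.1\times10^{-3}$ | 1.549 | 0.974 | $2.2\times10^{-5}$ |
| Woods–Saxon | $c=5$, $V_c=V_0/5$ | $\omega=2$ | $8.7\times10^{-4}$ | 1.547 | 0.974 | $1.5\times10^{-5}$ |

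*Table 2: Leading-order predictions at $\mathcal N=60$, from Eq. (4.11) with $v\simeq\Gamma_c$.*

All entries are evaluations of the formulae above. They are compared with published marginalised constraints, and no likelihood analysis has been performed.

## 6 Conclusion

A linear trace coupling only rescales the inflaton and its potential. The hyperbolic coupling (2.6) creates a plateau of its own. For small $\gamma$, every potential satisfying (A1) and (A2) follows the Airy trajectory (4.5) and then leaves inflation. The tilt is $n_s\simeq1-4/(3N)$, with no parameter adjusted to fit it.

**Mutated hilltop inflation** has $n_s<0.9702$ for every linear coupling with $N\le60$. With the hyperbolic coupling it reaches the P-ACT-LB central value, without an explicit $\phi T^n$ term.

**D-brane inflation** lies within $1\sigma$ for $n=2$ and $n=4$. Its leading-order tilt depends on $\phi/\phi_c$ but not on the scale $m$.

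**Woods–Saxon inflation** has $n_s<0.9678$ for every linear coupling with $N\le60$. With the hyperbolic coupling it also reaches the central value.

The construction has several limitations.

- Like every $R+F(T)$ theory, it can be read as a modification of the inflaton sector [9, 10].
- The asymptotic slope $F'\to-1/4$ is built into the coupling. It must hold to better than the value of $u$ at horizon exit, which is about $3\times10^{-5}$ for $\gamma=10^{-6}$. We have not shown that it is radiatively stable.
- Stability has been established on homogeneous backgrounds. Large spatial gradients and particle production near $\phi_c$ have not been analysed.
- The Woods–Saxon potential has no minimum, so it needs a separate reheating mechanism.

The theory can be tested. The attractor predicts $n_{sk}\simeq-\frac34(1-n_s)^2$, and a detection of $r\sim10^{-3}$ would exclude every example in Tables 1 and 2.
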